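\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The difference of the horospheric limit sets]
{On the difference between the horospheric limit sets of a Kleinian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Tukia by constructing, in every dimension and for every admissible critical exponent, a Kleinian group whose Patterson measure has no atoms and is carried by the difference between the big horospheric and the horospheric limit set. The same groups disprove a conjecture of Falk and Matsuzaki. We also prove an integral test, in terms of the injectivity radius, under which this difference is null. The test applies to all Kleinian groups and all conformal measures, its weight is optimal, and it contains the theorem of Falk and Matsuzaki on normal subgroups of groups of divergence type.
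\end{abstract}

\maketitle

\section{Introduction and statement of results}

The horospheric limit set $L_h(G)$ of a Kleinian group $G$ consists of the points at which every horoball contains infinitely many orbit points. For the big horospheric limit set $L_H(G)$, one such horoball suffices. Sullivan \cite{sul81} proved that the two sets agree up to a Lebesgue null set. Tukia \cite{tuk97} identified $L_H(G)$ as the conservative part for a general non-atomic conformal measure, and asked how large $L_H(G)\setminus L_h(G)$ can be for such a measure. (Atoms at parabolic fixed points give trivial examples of positive measure.) Kaimanovich \cite{kai10} suggested that the difference should always be null. This has been confirmed for subgroups of free groups \cite{gkn12} and of hyperbolic groups \cite{cgyz}, with respect to the natural measure of the ambient group. The general question is described in \cite{cgyz} as wide open.

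Falk and Matsuzaki \cite[Th.~5.2]{fm20} showed that $L_H(N)\setminus L_h(N)$ is null for the Patterson measure of $G$ if $N$ is a non-trivial normal subgroup of a group $G$ of divergence type. They conjectured \cite[Conj.~1]{fm20} that the difference is also null for the Patterson measure of any uniformly distributed set of divergence type in the convex hull of the limit set. Their second conjecture, on the dimension of the Myrberg limit set, was proved by Mj and Yang \cite{my25}.

Our first result (Theorem~\ref{test}) needs no ambient group, no divergence, and no restriction on the measure. Let $\lambda_G(x)$ be the least displacement of $x$ by an element of infinite order, and let $\xi_t$ be the geodesic ray towards $\xi$. We show that for every conformal measure of any dimension $s>0$, almost every point $\xi$ with
$$
\int_0^\infty \frac{e^{-s\lambda_G(\xi_t)}}{1+\lambda_G(\xi_t)}\,dt=\infty
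$$
is a horospheric limit point or a parabolic fixed point. The injectivity radius along the ray may thus grow like $(2s)^{-1}\log t$. It follows (Theorem~\ref{normal}) that for an infinite normal subgroup $N$, or more generally a confined subgroup, of an arbitrary Kleinian group $G$, the set $L_r(G)\setminus L_h(N)$ is null for \emph{every} conformal measure of $N$. This contains the theorem of Falk and Matsuzaki. For confined subgroups of Kleinian groups of divergence type, it replaces $L_H(N)$ by $L_h(N)$ in the full measure statement of \cite{cgyz}.

One would like to remove the integral condition altogether, but this is impossible. For every $n\geq1$ and every $\delta\in(0,n]$ we construct a group $G$ acting on hyperbolic $(n+1)$-space, with $\delta(G)=\delta$, such that \emph{every} conformal measure on its limit set is non-atomic and carried by $L_H(G)\setminus L_h(G)$ (Theorem~\ref{main}). This answers Tukia's question and disproves the conjecture of Falk and Matsuzaki. It also shows that the weight in the integral test cannot be enlarged by a factor tending to infinity. To reach all values of $\delta$, we prove that the critical exponents of convex cocompact groups are dense in $[0,n]$ (Proposition~\ref{dense}). Finally, Theorem~\ref{normal-example} shows that even for normal subgroups of groups of divergence type, the difference can have full measure for some conformal measure of $N$, both in dimension $\delta(G)$ and in dimension $\delta(N)$.

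The closest precedents concern Radon measures invariant under horospherical flows. Sarig \cite{sar10}, Landesberg and Lindenstrauss \cite{ll22} and Landesberg \cite{lan21} obtained quasi-invariance under the geodesic flow from hypotheses which keep the injectivity radius from tending to infinity along rays. The case $\liminf\lambda_G(\xi_t)<\infty$ of Theorem~\ref{test} is a boundary counterpart of their results; the new feature is the sharp rate. The insertion of loops into a ray, on which our proof rests, is also used in \cite{fm20} and \cite{cgyz}. The chain of reflections in Section~\ref{example-section} is, for $n=1$, a loom surface with summable slack. These surfaces were introduced by Dal'Bo, Farre, Landesberg and Minsky \cite{dflm} to obtain horocycle invariant measures that are singular under the geodesic flow. What we add to their construction is the determination of all conformal measures on the limit set, together with control of the critical exponent and of the convex hull.

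\section{Preliminaries}

\subsection{Limit sets}
Let $(\B^{n+1},d)$, $n\geq1$, be the ball model of hyperbolic space, with origin $o$ and boundary $\S^n$. A \emph{Kleinian group} $G$ is a discrete group of orientation preserving isometries. We use the notation below also for discrete groups containing reflections. The limit set is denoted by $L(G)$.

For $\xi\in\S^n$, let $\xi_t$ be the point at distance $t$ from $o$ on the ray $[o,\xi)$, and let $b_\xi(x)=\lim_{t\to\infty}(d(x,\xi_t)-t)$. The conformal derivative of an isometry $g$ is $|g'(\xi)|=\exp(-b_\xi(g^{-1}o))$. Put
$$
\sigma(\xi)=\sup_{g\in G}\log|g'(\xi)|,\qquad \sigma_\xi(t)=t-d(\xi_t,Go).
$$
Then $\sigma_\xi(t)$ is non-decreasing with limit $\sigma(\xi)\in[0,\infty]$, and
\begin{equation}\label{cocycle}
\sigma(g\xi)=\sigma(\xi)-\log|g'(\xi)|\qquad(g\in G).
\end{equation}
We have $\xi\in L_h(G)$ if and only if $\sigma(\xi)=\infty$. We have $\xi\in L_H(G)$ if and only if, for some $c>0$, infinitely many $g\in G$ satisfy $|g'(\xi)|\geq c$. Both sets are invariant, and neither changes on passing to a subgroup of finite index. The \emph{radial limit set} $L_r(G)\subset L_h(G)$ is defined by $\liminf d(\xi_t,Go)<\infty$. It contains all loxodromic fixed points and no parabolic fixed point.

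We write
$$
\lambda_G(x)=\inf\{d(x,gx)\mid g\in G\text{ has infinite order}\},\qquad
f_s(u)=\frac{e^{-su}}{1+u},
$$
with $f_s(\infty)=0$. The function $\lambda_G$ is invariant and $2$-Lipschitz. For torsion free $G$ it is twice the injectivity radius.

\subsection{The critical exponent and conformal measures}
The \emph{critical exponent} $\delta(G)$ is the abscissa of convergence of the Poincar\'e series $\sum_{g}e^{-sd(o,go)}$, and $G$ is of \emph{divergence type} if the series diverges at $\delta(G)$. For fixed $s>0$, isometries act on measures by
$$
(g\cdot m)(A)=\int_{g^{-1}A}|g'|^s\,dm.
$$
A \emph{conformal measure of dimension $s$} for $G$ is a finite non-zero Borel measure $\mu$ on $\S^n$ with $g\cdot\mu=\mu$ for all $g\in G$.

We use the following standard facts for non-elementary $G$ (see \cite{sul79}, \cite{nic89}). The dimension of a conformal measure is at least $\delta(G)$. A Patterson measure is a conformal measure of dimension $\delta(G)$ on $L(G)$. If the Poincar\'e series converges at $s$, then $L_r(G)$ is null for every conformal measure of dimension $s$. If $G$ is of divergence type, then its Patterson measure is carried by $L_r(G)$. Convex cocompact groups are of divergence type, and all their limit points are radial.

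Following \cite{fm15} and \cite{fm20}, a $G$-invariant subset $X$ of the convex hull of $L(G)$ is \emph{uniformly distributed} if its points are uniformly separated and the hull lies within bounded distance of $X$. The series $P^s(X)=\sum_{x\in X}e^{-sd(o,x)}$ has a critical exponent $\Delta\leq n$, and $X$ is of \emph{divergence type} if $P^\Delta(X)=\infty$. Patterson's construction applied to $X$ gives a conformal probability measure $\mu_X$ of dimension $\Delta$ for $G$ on $L(G)$.

\subsection{The upper half-space}
In Sections~\ref{example-section} and~\ref{normal-example-section} we work in $\R^n\times(0,\infty)$, with $o=(0,1)$, and $|g'|$ denotes the Euclidean derivative. For all groups considered there, some neighbourhood of $\infty$ is disjoint from its images under the non-trivial elements. For $g\neq1$ we then have
\begin{equation}\label{radius}
|g'(x)|=\frac{R_g^2}{|x-g^{-1}\infty|^2},\qquad R_g^2\asymp e^{-d(o,go)},
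\end{equation}
where $R_g$ is the radius of the isometric sphere. Since the limit set is bounded, the descriptions of $L_h$ and $L_H$ above remain valid for limit points. Conformal measures on the limit set in the two models correspond under multiplication by a positive continuous density.

\subsection{Two facts from hyperbolic geometry}
We fix $\eps\in(0,1/4)$ and $C\geq1$ with the following standard properties.
\begin{itemize}
\item[(A)] An angle $\angle_x(p,q)$ with sides of length at least $1$ changes by less than $\pi/12$ if $x,p,q$ are moved by at most $\eps$. Here $q$ may be a fixed point of $\S^n$.
\item[(B)] Suppose that the path $[p,x]\cup[x,y]\cup[y,\eta)$ has angles at least $\pi/6$ at $x$ and $y$, and that $d(x,y)\geq C$. If this path and the ray $[p,\eta)$ are parametrised by arc length, then points with equal parameter are at distance at most $C$.
\end{itemize}

\section{An integral test for horospheric limit points}

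\begin{theorem}\label{test}
Let $G$ be a Kleinian group and $\mu$ a conformal measure for $G$ of dimension $s>0$. Then $\mu$-almost every $\xi$ with
\begin{equation}\label{integral}
\int_0^\infty f_s(\lambda_G(\xi_t))\,dt=\infty
\end{equation}
belongs to $L_h(G)$ or is a parabolic fixed point of $G$.
\end{theorem}

In the quotient, the reason is as follows. A non-horospheric ray is minimising up to a bounded error. Inserting a loop of length $\ell$ into such rays multiplies their measure by about $e^{-s\ell}$. From the new ray one can recover $\ell$ up to a bounded error, and the place of insertion up to an error $\ell$. Since the total mass is finite, the sum of $e^{-s\ell}/\ell$ over the available loops must converge.

\begin{proof}
Fix $M>0$ and put $E=\{\xi\mid\sigma(\xi)\leq M\}$. It suffices to show that the integral in \eqref{integral} is finite for almost every $\xi\in E$ that is not a parabolic fixed point. Set $M'=M+C+1$ and $\ell_0=2M'$.

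Let $\mathcal N$ be a maximal $\eps$-separated subset of $\{x\mid d(o,x)\geq2\}$. Call $g\in G$ a \emph{detour} at $x\in\mathcal N$ if
$$
d(x,gx)\geq\ell_0,\qquad \angle_x(o,gx)\geq\pi/4,\qquad \angle_x(o,g^{-1}x)\leq3\pi/4.
$$
Discard the points of $\mathcal N$ that have no detour. At each remaining point $x$, choose a detour $g_x$ of least displacement $\ell(x)=d(x,g_xx)$. Let $E_x$ be the set of $\xi\in E$ for which $[o,\xi)$ passes within $\eps$ of $x$.

\smallskip
\emph{Step 1: for almost every $\xi\in E$,}
\begin{equation}\label{sum}
\sum_{x:\ \xi\in E_x}f_s(\ell(x))<\infty.
\end{equation}
Let $\xi\in E_x$, and write $g=g_x$, $\ell=\ell(x)$, $t=d(o,x)$ and $\eta=g\xi$. By (A) we have $\angle_x(o,\xi)\geq11\pi/12$, so $\angle_{gx}(x,\eta)=\angle_x(g^{-1}x,\xi)\geq\pi/6$. Applying (B) to the path through $o,x,gx,\eta$ gives
\begin{equation}\label{insert}
d(\eta_t,x)\leq C,\qquad d(\eta_{t+\ell},gx)\leq C,\qquad
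\bigl|\log|g'(\xi)|+\ell\bigr|\leq C.
\end{equation}
For the last inequality, note that $b_\xi(g^{-1}o)-b_\xi(x)\in[t+\ell-C,t+\ell]$ and $b_\xi(x)\in[-t,-t+1]$.

By \eqref{cocycle} and \eqref{insert}, $|\sigma(\eta)-\ell|\leq M'$. As $\ell\geq2M'$, it follows that
$$
\sigma(\eta)\geq1,\qquad \sigma(\eta)/2\leq\ell\leq2\sigma(\eta).
$$
Since $\xi\in E$, we have $t-M-1\leq d(x,Go)=d(gx,Go)\leq t$. Hence
$$
\sigma_\eta(t)\leq M'<\ell-C\leq\sigma_\eta(t+\ell),
$$
and the time $\tau(\eta)=\sup\{u\mid\sigma_\eta(u)\leq M'\}$ lies in $[t,t+\ell]$. Thus $x$ is within $C$ of the segment
$$
\{\eta_u\mid u\geq0,\ \tau(\eta)-2\sigma(\eta)\leq u\leq\tau(\eta)\},
$$
which depends only on $\eta$. A given point $\eta$ therefore lies in at most $C_1\sigma(\eta)$ of the sets $g_xE_x$, where $C_1$ depends only on $n$. For each of these sets, $\ell(x)\geq\sigma(\eta)/2$. Using \eqref{insert} once more, we obtain
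$$
\sum_xf_s(\ell(x))\,\mu(E_x)\leq e^{sC}\sum_x\frac{\mu(g_xE_x)}{\ell(x)}
\leq2C_1e^{sC}\mu(\S^n),
$$
which proves \eqref{sum}.

\smallskip
From now on, fix a point $\xi\in E$ that satisfies \eqref{sum} and is not a parabolic fixed point. No element of infinite order fixes $\xi$. For $g$ of infinite order, the function $D_g(u)=d(\xi_u,g\xi_u)$ is smooth and convex, and tends to infinity as $u\to\infty$. Its derivative is
$$
D_g'(u)=-\cos\phi_+-\cos\phi_-,\qquad \phi_\pm=\angle_{\xi_u}(\xi,g^{\pm1}\xi_u).
$$
We say that $g$ points \emph{forward} at $u$ if both angles are less than $\pi/3$, and \emph{backward} if both exceed $2\pi/3$. In these cases $D_g'(u)<-1$ and $D_g'(u)>1$, respectively. Otherwise we call $g$ \emph{transversal} at $u$. Then, after replacing $g$ by $g^{-1}$ if necessary, $\phi_+\leq2\pi/3$ and $\phi_-\geq\pi/3$. By (A), if $g$ is transversal at $u\geq2$ and $D_g(u)\geq\ell_0+1$, there is $x\in\mathcal N$ with
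\begin{equation}\label{transversal}
d(x,\xi_u)\leq\eps,\qquad \ell(x)\leq D_g(u)+1.
\end{equation}

\smallskip
\emph{Step 2: $\lambda_G(\xi_t)\geq\ell_0+1$ for all large $t$.}
Otherwise there are $t_i\to\infty$ and elements $g_i$ of infinite order with $D_{g_i}(t_i)<\ell_0+1$. We may take the $g_i$ to be distinct. For $g=g_i$, put $\Phi_m=\max_{1\leq j\leq m}D_{g^j}$ on $[0,\infty)$. Discreteness, together with $D_g(u)\to\infty$, shows that $\min\Phi_m\to\infty$ as $m\to\infty$. Take the least $m$ with $\min\Phi_m\geq\ell_0+1$. Then $m\geq2$ and $\Phi_m\leq2\Phi_{m-1}$, so the minimum value $D$ of $\Phi_m$ lies in $[\ell_0+1,2\ell_0+2]$. Let it be attained at $u_i$. Since $D_{g_i}(u_i)\leq2\ell_0+2$, discreteness gives $u_i\to\infty$.

For large $i$, minimality provides powers $a,b$ of $g_i$ with
$$
D_a(u_i)=D_b(u_i)=D,\qquad D_a'(u_i)\leq0\leq D_b'(u_i).
$$
Suppose that neither is transversal. Then $a$ points forward and $b$ backward, so at $y=\xi_{u_i}$ all four angles $\angle_y(a^{\pm1}y,b^{\pm1}y)$ exceed $\pi/3$. As $ab=ba$, the path through $y,ay,aby,by$ has three sides of length $D$ and two angles greater than $\pi/3$. Now (B) gives $D=d(y,by)\geq3D-C$, which is false.

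Hence $a$ or $b$ is transversal. By \eqref{transversal}, infinitely many terms of \eqref{sum} have $\ell(x)\leq2\ell_0+3$, a contradiction.

\smallskip
\emph{Step 3: the integral converges.}
We may assume that $G$ has an element of infinite order. Choose $t_0\geq2$ such that $\lambda_G(\xi_t)\geq\ell_0+1$ for $t\geq t_0$. Given $t\geq t_0$, take $g$ of infinite order with $D_g(t)=\lambda_G(\xi_t)$. Starting at $t$, move in the direction in which $D_g$ decreases, and stop at the first time $u$ with $|D_g'(u)|\leq1$ or, when moving backwards, with $u=t_0$. Such a time exists because $D_g\geq0$, and
$$
\lambda_G(\xi_t)\geq D_g(u)+|t-u|.
$$
If $u=t_0$, then $f_s(\lambda_G(\xi_t))\leq e^{-s(t-t_0)}$. Otherwise $g$ is transversal at $u$, and \eqref{transversal} gives $x$ with $\xi\in E_x$ and $\lambda_G(\xi_t)\geq\ell(x)+|t-d(o,x)|-2$. In both cases
$$
f_s(\lambda_G(\xi_t))\leq e^{-s(t-t_0)}
+3e^{2s}\sum_{x:\ \xi\in E_x}f_s(\ell(x))\,e^{-s|t-d(o,x)|}.
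$$
By \eqref{sum}, the right-hand side is integrable over $[t_0,\infty)$.
\end{proof}

Condition \eqref{integral} holds if $\liminf\lambda_G(\xi_t)<\infty$. It also holds if $\lambda_G(\xi_t)\leq s^{-1}\log t+O(1)$, because $\int^\infty dt/(t\log t)$ diverges. In particular, if $\lambda_G(x)\leq s^{-1}\log(1+d(o,x))+O(1)$ on the convex hull of $L(G)$, then $L(G)\setminus L_h(G)$ is null for every non-atomic conformal measure of dimension $s$.

\section{The horospheric limit set of a normal subgroup}

We call a subgroup $N$ of a Kleinian group $G$ \emph{confined} if $\lambda_N$ is bounded on the orbit $Go$. An infinite normal subgroup is confined: it contains an element $h$ of infinite order, and $ghg^{-1}$ moves $go$ by $d(o,ho)$.

\begin{theorem}\label{normal}
Let $N$ be a confined subgroup of a Kleinian group $G$, and let $\nu$ be any conformal measure for $N$, of dimension $s>0$. Then $\nu$-almost every $\xi$ with
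$$
\int_0^\infty f_{2s}(d(\xi_t,Go))\,dt=\infty
$$
belongs to $L_h(N)$ or is a parabolic fixed point of $N$. In particular,
$$
\nu(L_r(G)\setminus L_h(N))=0.
$$
Consequently $\nu(L_H(N)\setminus L_h(N))=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is non-elementary of divergence type and $\nu$ is its Patterson measure;
\item[(ii)] $G$ is geometrically finite and $\nu$ has no atoms.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\lambda_N(\xi_t)\leq2d(\xi_t,Go)+O(1)$, so the first assertion follows from Theorem~\ref{test}. At a radial limit point of $G$ the integral diverges, and such a point is not a parabolic fixed point. In case (i), $\nu$ is carried by $L_r(G)$. In case (ii), $L(G)\setminus L_r(G)$ is countable.
\end{proof}

Case (i) for normal subgroups is \cite[Th.~5.2]{fm20}. Case (ii) should be compared with the classification of horospherically invariant measures on regular covers in \cite{ll22}.

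\section{The critical exponents of convex cocompact groups are dense}

This section supplies the groups that will determine the critical exponent in our examples. The idea of interpolating between growth rates by many small modifications comes from work on free groups and surface groups; see \cite{clwy}.

\begin{proposition}\label{dense}
For every $n\geq1$, the critical exponents of torsion free convex cocompact Kleinian groups acting on $\B^{n+1}$ are dense in $[0,n]$.
\end{proposition}

\begin{proof}
For $n=1$ this is classical; it also follows from \cite[Th.~A]{clwy}. By induction, it suffices to prove density in $[n-1,n]$ for $n\geq2$. For a torsion free Kleinian group $H$, let $\beta(H)$ be the bottom of the $L^2$-spectrum of $\B^{n+1}/H$. By \cite{sul87}, $\beta(H)=\delta(H)(n-\delta(H))$ if $\delta(H)\geq n/2$, and $\beta(H)=n^2/4$ otherwise. We must therefore show that the values $\beta(H)$ of convex cocompact groups are dense in $[0,n-1]$.

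Take a torsion free cocompact arithmetic lattice $\Lambda_0$ of simplest type. The hyperplanes on which their stabiliser in $\Lambda_0$ acts cocompactly are dense among all hyperplanes. These stabilisers are separable, that is, they are intersections of subgroups of finite index (see \cite{ber00}, \cite{bhw11}). Choose finitely many such hyperplanes bounding a compact polytope that contains a compact fundamental set in its interior. Their translates form a locally finite family $\mathcal P$ which cuts $\B^{n+1}$ into bounded pieces.

Fix $R>0$. For $P\in\mathcal P$, the elements $g\in\Lambda_0$ with $d(P,gP)\leq2R$ form finitely many double cosets of the stabiliser of $P$. By separability, there is a normal subgroup $\Lambda$ of finite index such that distinct hyperplanes in the same $\Lambda$-orbit are more than $2R$ apart. Let $\mathcal P_1,\dots,\mathcal P_J$ be the $\Lambda$-orbits in $\mathcal P$.

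A \emph{$j$-cell} is a component of the complement of the hyperplanes in $\mathcal P_1\cup\dots\cup\mathcal P_j$. Its stabiliser in $\Lambda$ acts cocompactly on its closure, and so is convex cocompact. Let $\beta_j$ be the infimum of $\beta$ over these stabilisers. Then $\beta_0=0$ and $\beta_J=n^2/4\geq n-1$. We claim that
\begin{equation}\label{step}
\beta_j\geq\min\{\beta_{j+1},n-1\}-(\pi/2R)^2.
\end{equation}

Let $H$ be the stabiliser of a $j$-cell $Q$, and let $W$ be the union of the hyperplanes in $\mathcal P_{j+1}$ that meet $Q$. If $W$ is empty, then $\beta(H)\geq\beta_{j+1}$. Otherwise put $v(x)=\frac{\pi}{2R}\min\{R,d(x,W)\}$. For a compactly supported smooth function $\phi$ on $\B^{n+1}/H$,
$$
\int|\nabla\phi|^2=\int|\nabla(\phi\cos v)|^2+\int|\nabla(\phi\sin v)|^2-\int|\nabla v|^2\phi^2.
$$
The function $\phi\cos v$ vanishes outside the disjoint $R$-neighbourhoods of the hyperplanes of $W$. The image of each neighbourhood embeds in the quotient of $\B^{n+1}$ by the stabiliser in $H$ of its hyperplane. This stabiliser has critical exponent at most $n-1$. So the first term on the right is at least $(n-1)\int\phi^2\cos^2v$.

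The function $\phi\sin v$ vanishes on $W$. Each component $Q'$ of the complement of $W$ meets $Q$ in a $(j+1)$-cell, and the stabiliser of $Q'$ in $H$ preserves this cell. By the same reasoning, the second term is at least $\beta_{j+1}\int\phi^2\sin^2v$. Since $|\nabla v|\leq\pi/2R$, this proves \eqref{step}.

Given $b\in(0,n-1)$, take the last $j$ with $\beta_j<b$. Then $\beta_j\geq b-(\pi/2R)^2$ by \eqref{step}, and $R$ was arbitrary.
\end{proof}

\section{A Patterson measure carried by the difference of the horospheric limit sets}
\label{example-section}

\begin{theorem}\label{main}
Let $n\geq1$ and $0<\delta\leq n$. Let $f$ be a positive non-increasing function on $[0,\infty)$ with $f(u)/f_\delta(u)\to\infty$ as $u\to\infty$. There is a torsion free Kleinian group $G$ acting on $\B^{n+1}$, with $\delta(G)=\delta$ and injectivity radius bounded away from zero, that has the following properties.
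\begin{itemize}
\item[(i)] For each $s\geq\delta$ there is exactly one conformal probability measure $\mu_s$ of dimension $s$ on $L(G)$. It has no atoms, and
$$
\mu_s(L_H(G)\setminus L_h(G))=1.
$$
\item[(ii)] The convex hull of $L(G)$ admits a uniformly distributed set $X$. Every such set is of divergence type with $\Delta=n$, and $\mu_X=\mu_n$.
\item[(iii)] For $\mu_\delta$-almost every $\xi$ we have $\int_0^\infty f(\lambda_G(\xi_t))\,dt=\infty$.
\end{itemize}
\end{theorem}

Here $\mu_\delta$ is the Patterson measure of $G$, so (i) answers Tukia's question. Together, (i) and (ii) disprove \cite[Conj.~1]{fm20}. By (iii), $f_s$ cannot be replaced in Theorem~\ref{test} by a non-increasing weight of larger order.

The geometric picture is that of a ray passing a sequence of mirrors. At each mirror it may be reflected or not, and the differences in length between these alternatives are summable. This produces a Cantor set of points in $L_H\setminus L_h$. Any other manoeuvre is so long that a typical ray performs only finitely many. Small convex cocompact groups placed between the mirrors adjust the critical exponent and enlarge the convex hull, without changing this behaviour.

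\subsection{The group}
Put $\omega(u)=\inf_{v\geq u}f(v)/f_\delta(v)$. Since $\omega(u)\to\infty$, we can choose $\theta_k\in(0,1/100]$, $k\geq1$, with
\begin{equation}\label{theta}
\sum_k(4\theta_k)^{2\delta}\leq\frac1{16},\qquad
\sum_k\omega(2\log(1/\theta_k))\,\theta_k^{2\delta}=\infty.
\end{equation}
Set $\alpha_0=1$, $\rho_k=\theta_k\alpha_{k-1}$ and $\alpha_k=2^{-k}\rho_k$. With $\mathbf e$ a unit vector in $\R^n$ and $c_k=(\rho_k+\alpha_k)\mathbf e$, consider the closed Euclidean balls
$$
U_k=\overline B(0,\alpha_{k-1}/2),\qquad
B_k=\overline B(c_k,\rho_k),\qquad
C_k=\overline B(-\alpha_{k-1}\mathbf e/3,\alpha_{k-1}/12).
$$
Then $B_k$, $C_k$ and $U_{k+1}$ are disjoint subsets of $U_k$.

Let $r_k$ be the inversion in $\partial B_k$, so that $|r_k'(x)|=\rho_k^2/|x-c_k|^2$. On $U_{k+1}$ we have $\rho_k\leq|x-c_k|\leq\rho_k+3\alpha_k/2$. For $j\leq k$ we have $|x-c_k|\geq\alpha_{j-1}/4$ on $C_j\cup B_{j-1}$, where $B_0=\emptyset$. Hence
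\begin{align}
\exp(-3\cdot2^{-k})\leq|r_k'|&\leq1&&\text{on }U_{k+1},\label{straight}\\
|r_k'|&\leq(4\theta_j\cdots\theta_k)^2&&\text{on }C_j\cup B_{j-1},\ j\leq k.\label{turn}
\end{align}

By Proposition~\ref{dense}, there are non-elementary torsion free convex cocompact groups $\Gamma_k$ with $\delta(\Gamma_k)<\delta$ and $\delta(\Gamma_k)\to\delta$. By residual finiteness, we may pass to subgroups of finite index and assume that all translation lengths are at least $1$. As $\delta(\Gamma_k)<n$, we may also assume that $\infty\notin L(\Gamma_k)$. Then there is a closed ball such that every non-trivial element of $\Gamma_k$ maps the closure of its exterior into its interior.

Let $C_k'$ be the ball concentric with $C_k$ and of half the radius. Choose $\zeta_k>0$ with
\begin{equation}\label{zeta}
\operatorname{vol}(C_k')\log(\alpha_{k-1}/\zeta_k)\geq k.
\end{equation}
Take a finite $\zeta_k/2$-dense set $Z_k\subset C_k'$, and disjoint closed balls $D_p^*\subset C_k$ of radius less than $\zeta_k/2$ centred at the points $p\in Z_k$. Conjugating $\Gamma_k$ by $x\mapsto p+\kappa x$ gives a group $H_p$, whose associated ball we call $D_p$. The conjugation multiplies all isometric radii by $\kappa$. By \eqref{radius} and $\delta(\Gamma_k)<\delta$, we can take $\kappa$ so small that $D_p$ lies in the interior of $D_p^*$ and
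\begin{equation}\label{pieces}
\sup_{x\notin D_p^*}|h'(x)|\leq\frac12\quad(1\neq h\in H_p),\qquad
\sum_{p\in Z_k}\ \sum_{1\neq h\in H_p}\ \sup_{x\notin D_p^*}|h'(x)|^\delta\leq\frac{4^{-k}}2.
\end{equation}

Let $\hat G$ be generated by all the $r_k$ and all the $H_p$. By the ping-pong argument, $\hat G$ is the free product of the groups $\langle r_k\rangle$ and $H_p$, and each non-trivial element maps the complement of $U_1$ into $U_1$. In particular, $\hat G$ is discrete. We define $G$ to be its orientation preserving subgroup, which has index two. The limit set $L=L(G)=L(\hat G)$ contains $0$ and lies in the compact set
$$
Y=\{0\}\cup\bigcup_kB_k\cup\bigcup_pD_p.
$$

A \emph{letter} is a non-trivial element of one of the free factors. To each letter $a$ we assign a level $l(a)$, a ball $D(a)$ and a \emph{turning set} $Y(a)$:
$$
\begin{array}{llll}
a=r_k:&l(a)=k,&D(a)=B_k,&Y(a)=Y\setminus(B_k\cup U_{k+1});\\[2pt]
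a\in H_p,\ p\in Z_k:&l(a)=k,&D(a)=D_p,&Y(a)=Y\setminus D_p.
\end{array}
$$
Each letter maps $Y\setminus D(a)$ into $D(a)$. We have $|a'|\leq1$ on $Y\setminus D(a)$ and $|a'|\leq1/2$ on $Y(a)$.

Consider a cyclically reduced word $g=a_1\cdots a_m$ with $m\geq2$. For some $i$, taken modulo $m$, we have $l(a_{i+1})\leq l(a_i)$, and then $D(a_{i+1})\subset Y(a_i)$. So $g$ maps $D(a_1)$ into itself with derivative at most $1/2$. It is therefore loxodromic, with translation length at least $\log2$. Every other non-trivial element of $G$ is conjugate to such a word or into some $H_p$. Hence $G$ is torsion free and $\lambda_G\geq\log2$.

\subsection{The Cantor set}
For $e\in\{0,1\}^{\N}$, the balls $r_1^{e_1}\cdots r_k^{e_k}(U_{k+1})$ are nested, and by \eqref{straight} their diameters are at most $\alpha_k$. For fixed $k$, different choices of $e_1,\dots,e_k$ give disjoint balls. We thus obtain a homeomorphism $\pi$ from $\{0,1\}^{\N}$ onto a Cantor set $K\subset L$. Note that $r_1K=K$, so that $\hat GK=GK$. Define
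$$
\psi(\pi(e))=\prod_{k:\ e_k=1}\bigl|r_k'\bigl(\pi(0,\dots,0,e_{k+1},e_{k+2},\dots)\bigr)\bigr|.
$$
By \eqref{straight}, $\psi$ is continuous with values in $[e^{-3},1]$. For $w=r_1^{e_1}\cdots r_k^{e_k}$ and $\xi\in K\cap U_{k+1}$ we have
\begin{equation}\label{psi}
\psi(w\xi)=|w'(\xi)|\,\psi(\xi),\qquad e^{-3}\leq|w'(\xi)|\leq1.
\end{equation}

\begin{lemma}\label{cantor}
If $e$ has infinitely many digits $1$, then $\pi(e)\in L_H(G)\setminus L_h(G)$.
\end{lemma}

\begin{proof}
We may work with $\hat G$. Let $k_1<k_2<\cdots$ be the positions of the digits $1$, and put $\xi=\pi(e)$ and $w_i=r_{k_1}\cdots r_{k_i}$, with $w_0=1$. By \eqref{psi}, $1\leq|(w_i^{-1})'(\xi)|\leq e^3$ for all $i$. So $\xi\in L_H(\hat G)$.

Any $g\in\hat G$ can be written as $g_1w_i^{-1}$, where the reduced word of $g_1$ does not end in $r_{k_{i+1}}$. Since $w_i^{-1}\xi\in B_{k_{i+1}}$, each letter $a$ of $g_1$ is then applied to a point of $Y\setminus D(a)$, where $|a'|\leq1$. Hence $|g'(\xi)|\leq e^3$, and $\xi\notin L_h(\hat G)$.
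\end{proof}

\subsection{The conformal measures}
Fix $s\geq\delta$. For measures $m$ on $Y$, put $\|m\|=\sup_{k\geq1}2^km(U_k)$ and
$$
Sm=\sum_kr_k\cdot(m|_{U_{k+1}}),\qquad
Vm=\sum_aa\cdot(m|_{Y(a)}),\qquad
T=\sum_{i\geq0}S^iV,
$$
where $a$ runs over all letters. Then
\begin{equation}\label{SV}
(S+V)m=\sum_aa\cdot(m|_{Y\setminus D(a)}).
\end{equation}

\begin{lemma}\label{contraction}
We have $\|Tm\|\leq\|m\|/2$.
\end{lemma}

\begin{proof}
The measure $Tm$ is the sum of the terms $(r_{k_1}\cdots r_{k_i}a)\cdot(m|_{Y(a)})$ over all letters $a$ and all sequences $k_1<\dots<k_i<l(a)$, $i\geq0$. By \eqref{straight}, each term has mass at most $\int_{Y(a)}|a'|^s\,dm$. A term charges $U_k$ only if all its letters have level at least $k$. For a given $a$ there are at most $2^{l(a)-k}$ such terms. As $|a'|\leq1$ on $Y(a)$, it follows that
$$
\|Tm\|\leq\sum_a2^{l(a)}\int_{Y(a)}|a'|^\delta\,dm.
$$
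By \eqref{pieces} and $m(Y)\leq\|m\|/2$, the letters in the groups $H_p$ contribute at most $\|m\|/4$.

The set $Y(r_k)$ is covered by the sets $C_j\cup B_{j-1}$ with $j\leq k$, and $m(C_j\cup B_{j-1})\leq2^{1-j}\|m\|$. By \eqref{turn} and $\theta_j^{2\delta}\leq1/4$, the letter $r_k$ contributes at most
$$
\|m\|\sum_{j\leq k}2^{k+1-j}(4\theta_k)^{2\delta}4^{j-k}\leq4(4\theta_k)^{2\delta}\|m\|.
$$
By \eqref{theta}, these contributions add up to at most $\|m\|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
\emph{Existence.} Let $\varpi$ be the image under $\pi$ of the Bernoulli measure with weights $(1/2,1/2)$, and let $m_0=\psi^s\varpi$. Then $\|m_0\|\leq2$. The sets $r_k(K\cap U_{k+1})$ partition $K\setminus\{0\}$, so $Sm_0=m_0$ by \eqref{psi}. By Lemma~\ref{contraction},
$$
\mu=\sum_{q\geq0}T^qm_0
$$
is a finite measure. Since $T=V+ST$ and $\mu=m_0+T\mu$, we have
$$
(S+V)\mu=m_0+(ST+V)\mu=\mu.
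$$
Let $F$ be one of the free factors, with ball $D$. Restricting this identity to $D$ and using \eqref{SV}, we get $\mu=\sum_{a\in F}a\cdot(\mu|_{Y\setminus D})$. So $\mu$ is conformal for each factor, and hence for $\hat G$.

By construction, $\mu$ has no atoms and is carried by $GK$. By Lemma~\ref{cantor}, it is carried by $L_H(G)\setminus L_h(G)$. Taking $s=\delta$ gives $\delta(G)\leq\delta$, and equality holds because $\delta(\Gamma_k)\to\delta$.

\smallskip
\emph{Uniqueness for $\hat G$.} Let $\nu$ be a conformal measure of dimension $s$ for $\hat G$ on $L$. The sets $U_{k+1}$ and $r_kU_{k+1}$ are disjoint subsets of $U_k$, so \eqref{straight} gives
$$
\nu(U_k)\geq2\exp(-3s2^{-k})\,\nu(U_{k+1}).
$$
Thus $\|\nu\|<\infty$ and $\nu(\{0\})=0$. Moreover $\nu(L(H_p))=0$, since $H_p$ is convex cocompact and $\delta(H_p)<s$.

Let $F$ again be a free factor with ball $D$. The points of $\hat G\infty$ in $D$ lie in the disjoint compact sets $a((Y\cup\{\infty\})\setminus D)$, $1\neq a\in F$, and these sets accumulate only on $L(F)$. So every $\xi\in L$ outside $\{0\}\cup\bigcup_pL(H_p)$ is uniquely of the form $a\xi'$, with $a$ a letter and $\xi'\in L\setminus D(a)$. Iterating, we see that $\nu$-almost every $\xi$ has an infinite expansion
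$$
\xi=a_1\cdots a_i\,\xi^{(i)},\qquad \xi^{(i)}\in L\setminus D(a_i)\qquad(i\geq1).
$$
Call $i$ a \emph{turn} if $\xi^{(i)}\in Y(a_i)$. If $i$ is not a turn, then $a_i$ is some $r_k$ and $l(a_{i+1})>k$.

Let $L_q$ be the set of points with an infinite expansion that has at least $q$ turns. Cutting the expansion at its first turn gives $\nu|_{L_{q+1}}=T(\nu|_{L_q})$. By Lemma~\ref{contraction}, $\nu(L_q)\leq2^{-q}\|\nu\|$, so almost every point has only finitely many turns. An expansion without turns represents a point of $K$. Hence $\nu$ is carried by $\hat GK$, and it is determined by $\nu|_K$.

By \eqref{psi}, the measure $\psi^{-s}\nu|_K$ gives equal mass to all cylinders of a given length. It is therefore a multiple of $\varpi$, and $\nu$ is a multiple of $\mu$.

\smallskip
\emph{Uniqueness for $G$.} Let $\nu$ be a conformal measure of dimension $s$ for $G$ on $L$. Then $\nu+r_1\cdot\nu$ is conformal for $\hat G$, so $\nu=\phi\mu$ with a bounded $G$-invariant density $\phi$. The function $\phi\circ\pi$ is invariant under changing a finite, even number of digits. These changes form a dense subgroup of the compact group $(\mathbb Z/2)^{\N}$, so $\phi$ is almost everywhere constant on $K$. As $\mu$ is carried by $GK$, the density is constant.
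\end{proof}

\subsection{The convex hull and the injectivity radius}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Since $\lambda_G\geq\log2$, a maximal $(\log2)$-separated subset of the convex core lifts to a uniformly distributed set.

Let $X$ be any uniformly distributed set, and let $(y,h)\in C_k'\times[\zeta_k,\alpha_{k-1}]$. There is a limit point $\eta\in C_k$ with $|\eta-y|\leq\zeta_k$. As $|\eta|\geq\alpha_{k-1}/4$, the point $(y,h)$ is within an absolute constant of the geodesic from $\eta$ to $0$. It is thus within a distance of $X$ that is bounded independently of $k$. Since $e^{-d(o,(y,h))}\asymp h$, \eqref{zeta} gives
$$
P^n(X)\geq c\int_{C_k'}\int_{\zeta_k}^{\alpha_{k-1}}h^n\,\frac{dh\,dy}{h^{n+1}}\geq ck,
$$
with $c>0$ independent of $k$. Hence $P^n(X)=\infty$ and $\Delta=n$. Finally, $\mu_X=\mu_n$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\xi\in K$, $k\geq2$ and $\rho_k\leq h\leq\alpha_{k-1}$. Write $\xi=w\xi'$ with $w=r_1^{e_1}\cdots r_{k-1}^{e_{k-1}}$ and $\xi'\in K\cap U_k$. Then $|\xi'|\leq3\rho_k$.

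If $w\neq1$, the pole $w^{-1}\infty$ lies in some $B_j$ with $j<k$, so its distance from $\xi'$ is at least $h/2$. As $|w'(\xi')|\asymp1$, the point $w(\xi',h)$ has height comparable to $h$ and Euclidean distance $O(h)$ from $\xi$. Therefore $d(w(0,h),(\xi,h))=O(1)$, and this also holds for $w=1$.

The point $(0,h)$ is within $\log(h/\rho_k)+O(1)$ of the mirror of $r_k$, and within $\log(\alpha_{k-1}/h)+O(1)$ of the mirror of $r_{k-1}$. Using the loxodromic element $wr_{k-1}r_kw^{-1}\in G$, we find
$$
\lambda_G((\xi,h))\leq2\log(1/\theta_k)+O(1),
$$
with an absolute implied constant.

For different $k$, these ranges of $h$ are disjoint segments of hyperbolic length $\log(1/\theta_k)$ on the vertical ray to $\xi$. The ray from $o$ to any point of $GK$ is asymptotic to a translate of such a vertical ray. Along it, for some constants $c,c',k_0>0$,
$$
\int_0^\infty f(\lambda_G(\xi_t))\,dt
\geq\sum_{k\geq k_0}\log\frac1{\theta_k}\;f\Bigl(2\log\frac1{\theta_k}+c'\Bigr)
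\geq c\sum_{k\geq k_0}\omega\Bigl(2\log\frac1{\theta_k}\Bigr)\theta_k^{2\delta}.
$$
The last sum is infinite by \eqref{theta}.
\end{proof}

\begin{remark*}
These examples always have $\Delta=n$. We do not decide whether the conjecture of Falk and Matsuzaki holds under the stronger hypothesis that $X$ is of bounded type in the sense of \cite{fm15}.
\end{remark*}

\section{Other conformal measures of a normal subgroup}
\label{normal-example-section}

In Theorem~\ref{normal}(ii), every non-atomic conformal measure of $N$ is allowed. We finally show that this fails if $G$ is only assumed to be of divergence type, even in dimension $\delta(G)$ or $\delta(N)$.

\begin{theorem}\label{normal-example}
For every $\delta\in(0,1)$ there are a Fuchsian group $G$ of divergence type and a normal subgroup $N$ with $\delta(N)=\delta<\delta(G)$, such that for every $s\geq\delta$ the group $N$ has a non-atomic conformal measure of dimension $s$ carried by $L_H(N)\setminus L_h(N)$.
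\end{theorem}

\begin{proof}
Let $\Gamma$ be the group constructed in Section~\ref{example-section} for $n=1$ and exponent $\delta$. It is of convergence type, since its Patterson measure gives no mass to $L_r(\Gamma)$. Choose a convex cocompact free Fuchsian group $F$ with $\delta<\delta(F)<2\delta$. As for the groups $H_p$, we may arrange that its non-trivial elements map the exterior of a closed ball $D_0$ into $D_0$, where $D_0\cap U_1=\emptyset$, and that their derivatives are at most $1$ on $U_1$.

Put $p(h)=\sup_{U_1}|h'|^\delta$ for $1\neq h\in F$, and $p(1)=0$. By \eqref{radius}, $p$ decays exponentially in the word length, and $\sum_hp(h)^b<\infty$ for some $b<2$. Hence the $\ell^2$-norm of $p$ on the words of length $k$ decays exponentially in $k$. By Haagerup's inequality \cite{haa79}, a function supported on these words acts by convolution on $\ell^2(F)$ with norm at most $k+1$ times its $\ell^2$-norm. So convolution by $p$ has a finite norm $\varrho$, and $p^{*m}(1)\leq\varrho^m$.

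Now conjugate $\Gamma$ and its measures $\mu_s$ by $x\mapsto\kappa x$. By \eqref{radius}, for small $\kappa$ the sum
$$
A=\sum_{1\neq\gamma\in\Gamma}\sup_{D_0}|\gamma'|^\delta
$$
satisfies $A<1$ and $A\varrho<1$. By the ping-pong argument, $G=\langle\Gamma,F\rangle=\Gamma*F$ is discrete. Let $N$ be the kernel of the projection $G\to F$.

The cosets in $N/\Gamma$ are represented by $1$ and the reduced words
$$
w=\gamma_0h_1\gamma_1\cdots\gamma_{m-1}h_m,\qquad h_1\cdots h_m=1,
$$
in which only $\gamma_0$ may be trivial. Summing over these representatives, we obtain a measure $\nu_s=\sum_ww\cdot\mu_s$ of mass at most
$$
\mu_s(U_1)\Bigl(1+(1+A)\sum_{m\geq1}A^{m-1}p^{*m}(1)\Bigr)<\infty.
$$
It is non-atomic and conformal for $N$. In particular $\delta(N)=\delta<\delta(F)\leq\delta(G)$.

Every element of $N$ is of the form $w\gamma$ with $\gamma\in\Gamma$, and $|w'|\leq1$ on $U_1$. So for $\xi\in L(\Gamma)$, the suprema of $|g'(\xi)|$ over $N$ and over $\Gamma$ agree. Thus $L_H(\Gamma)\setminus L_h(\Gamma)\subset L_H(N)\setminus L_h(N)$, and the latter set carries $\nu_s$.

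It remains to show that $G$ is of divergence type. If $\delta(G)=\delta(F)$, this is inherited from $F$. Suppose that $\delta(G)>\delta(F)$. Let $\Sigma_m(t)$ be the sum of $\sup_{U_1}|w'|^t$ over all words $w=\gamma_1h_1\cdots\gamma_mh_m$ with non-trivial letters. The sequence $\Sigma_m(t)$ is submultiplicative, and each term is finite and continuous for $t>\delta(F)$. Every element of $G$ is of the form $hw\gamma$, where any of the three factors may be trivial. So by \eqref{radius}, for $t>\delta(F)$ the Poincar\'e series of $G$ converges if and only if $\sum_m\Sigma_m(t)<\infty$. By submultiplicativity, this happens if and only if $\Sigma_m(t)<1$ for some $m$. The last condition is open in $t$, so it fails at $t=\delta(G)$.
\end{proof}

\end{document}
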